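# A positivity proof of Yang's theorems on CM abelian varieties over imaginary quadratic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang showed that the least dimension of a CM abelian variety over an imaginary quadratic field is the class number. He singled out one or two "simplest" such varieties, and proved that their Hecke L-functions vanish at the centre to the least order allowed by the root number. We give short proofs of these results. For the vanishing order, one Poisson summation writes the relevant average central value or derivative as a series of nonnegative terms. No error estimates, numerical computations or root number formulas are needed.

## 1. Introduction

Let $K=\mathbb Q(\sqrt{-D})\subset\mathbb C$ have discriminant $-D$, ring of integers $\mathcal O$, class group $\mathrm{Cl}$ of order $h$, and Hilbert class field $H$. Put $\kappa=\left(\frac{-D}{\cdot}\right)$.

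A *Hecke character* will mean a primitive character $\chi$, of conductor $\mathfrak f$, such that
$$\chi(\alpha\mathcal O)=\epsilon(\alpha)\alpha$$
for a character $\epsilon$ of $(\mathcal O/\mathfrak f)^*$. A primitive $\epsilon$ occurs if and only if $\epsilon(u)=u^{-1}$ for all $u\in\mathcal O^*$. It then occurs for exactly $h$ characters $\chi$, which differ by characters of $\mathrm{Cl}$. Let $m$ be the order of $\epsilon$, which is even, and let $T=K(\chi)$ be the field of values.

By the theory of complex multiplication [S1, §§19–22], the $\mathrm{Gal}(\overline{\mathbb Q}/K)$-orbits of Hecke characters correspond to the isogeny classes of $K$-simple abelian varieties with CM over $K$. The variety $A_\chi$ has dimension $[T:K]$, the size of the orbit, and conductor $\mathfrak f^{2\dim A_\chi}$. Every CM abelian variety over $K$ is isogenous to a power of some $A_\chi$.

**Theorem A.** *The class number $h$ divides $\dim A_\chi$. Equality holds if and only if $m\mid12$ and both of the following hold:*

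*(i) if $4\mid m$, then $2\mid D$ and $\epsilon(2\alpha^2)=\pm i$ for some $\alpha\in K^*$ with $2\alpha^2$ prime to $\mathfrak f$;*

*(ii) if $3\mid m$, then $3\mid D$ and $\epsilon(3\alpha^2)=-1$ for some $\alpha\in K^*$ with $3\alpha^2$ prime to $\mathfrak f$.*

*In that case, $A_\chi$ is isogenous to the Weil restriction of a CM elliptic curve over $H$ if and only if $\epsilon$ takes values in $\mathcal O^*$.*

Call $\chi$ *equivariant* if $\chi(\bar{\mathfrak a})=\overline{\chi(\mathfrak a)}$. This is the descent condition used in [Y1, §4]. It says that, up to isogeny, $A_\chi$ descends to $\mathbb Q$ together with its real multiplication. Among the equivariant characters with $\dim A_\chi=h$, those whose conductor has least norm are called *simplest*.

**Theorem B.** *The simplest characters form one Galois orbit if $D$ is odd or $D=4$, and two orbits otherwise. If $D>4$ is odd or divisible by $8$, they are Rohrlich's canonical characters.*

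For equivariant $\chi$, put $B=\sqrt{D\,N\mathfrak f}$. Then $f_\chi(z)=\sum_{\mathfrak a}\chi(\mathfrak a)e^{2\pi iN\mathfrak a\,z}$ is a newform of weight 2 on $\Gamma_0(B^2)$ [Mi, Theorem 4.8.2], and
$$\Lambda(s,\chi):=\Big(\frac B{2\pi}\Big)^s\Gamma(s)L(s,\chi)=\int_0^\infty f_\chi(iy/B)\,y^{s-1}dy$$
satisfies $\Lambda(s,\chi)=W(\chi)\Lambda(2-s,\chi)$ with $W(\chi)=\pm1$.

**Theorem C.** *For every $D$ and every simplest character $\chi$,*
$$\operatorname{ord}_{s=1}L(s,\chi)=\frac{1-W(\chi)}2 .$$

### Previous work

These are Theorems 0.1–0.3 of Yang [Y1], with a correction to Theorem 0.1 when $m=12$ (Remark 2). Yang's proof of Theorem A extends Rohrlich's work on radical extensions [R1].

The known proof of Theorem C starts from Rohrlich's root number computations [R3] and has three parts.

- Montgomery and Rohrlich [MR] treat central values for $D$ odd or $8\mid D$.
- Miller and Yang [MY] treat central derivatives for those $D$. They compare a main term with a sum of Liouville's function, and bound that sum using a contour that avoids the zeros of $\zeta(s)$ and numerical integration. They then estimate a remainder and compute the cases $D=8,11$ separately.
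- Yang [Y1] treats $4\,\|\,D$. This requires a further 2-adic root number, the partial L-function of a second ideal class, the estimates of [MY], and a computation for $D=20$.

Later work, such as [LX] and [LY], treats twists and higher weights by estimates that apply for large $D$. I know of no other proof covering all $D$.

### What is new

We deduce every case $D>4$ of Theorem C from one identity, formula (7) below, by inspecting signs. Only principal ideals occur, and the root numbers come out as a consequence. Theorem A follows from a trace argument that gives an exact degree formula, and Theorem B then follows by counting.

Besides the standard facts above, Theorem C uses one deep general result, which the earlier proofs use in the same way.

**Galois invariance** (Shimura [S2]; Gross–Zagier [GZ, Corollary V.1.3]). *If $f$ is a newform of weight 2 on $\Gamma_0(N)$ and $\operatorname{ord}_{s=1}L(s,f)\le1$, then every Galois conjugate of $f$ has the same order of vanishing.*

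Averaging over conjugates is Rohrlich's idea [R2], and the use of positivity for central values comes from [MR]. The divisor sums that we use for derivatives are familiar from derivatives of Eisenstein series [KRY, Y2]. No result of [Y1], [MR] or [MY] is used.

## 2. Proof of Theorem A

Let $F=K(\mu_m)\subset T$, the field generated by the values of $\chi$ on principal ideals. Let $F'=K(\mu_{2m})$, so that $[F':F]\le2$.

**Lemma 1.** *If $z=\chi(\mathfrak a)$ has $\mathrm{Tr}_{T/F}\,z\ne0$, then $\mathfrak a^2$ is principal and $z\in F$.*

*Proof.* We may assume $h>1$, so that $\mathcal O^*=\{\pm1\}$. Put $M=Dhm$ and $\Omega=\mathbb Q(\mu_M)\supset F$. If $\mathfrak a^h=\gamma\mathcal O$, then $z^{hm}=\gamma^m$. Hence every $K$-conjugate of $z$ lies in $\mu_Mz$ and generates the extension of the ideal $\mathfrak a$. In particular the trace lies in $z\Omega$. Since it is a nonzero element of $F$, we get $z\in\Omega$.

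We now use the device from the standard short proof of Schinzel's theorem on abelian binomials [Sc]. Let $\sigma\in\mathrm{Gal}(\Omega/K)$ act on $\mu_M$ as the $t$-th power. For any $\tau\in\mathrm{Gal}(\Omega/K)$, write $\tau z=\zeta z$. Since $\sigma$ and $\tau$ commute,
$$\tau(\sigma z/z^t)=\sigma(\zeta z)/(\zeta z)^t=\sigma z/z^t.$$
So $\sigma z/z^t$ lies in $K$, and it generates $\mathfrak a^{1-t}$. The order $e$ of $[\mathfrak a]$ therefore divides $t-1$, which means that $\sigma$ fixes $\mu_e$. As $\sigma$ was arbitrary, $\mu_e\subset K$ and $e\le2$.

Thus $z^2=\chi(\mathfrak a^2)\in F$. If $z$ were not in $F$, its trace would vanish. ∎

**Divisibility.** Let $C=\{[\mathfrak a]:\chi(\mathfrak a)\in F\}$. By Lemma 1 this is a subgroup of $\mathrm{Cl}[2]$. If the ideals $\mathfrak a_j$ represent $\mathrm{Cl}/C$, then the values $\chi(\mathfrak a_j)$ span $T$ over $F$. They are linearly independent, because $\mathrm{Tr}_{T/F}\,\chi(\mathfrak a_j\mathfrak a_k^{-1})\neq0$ exactly when $j=k$. Hence $[T:F]=h/|C|$.

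Let $V\subset K^*/K^{*2}$ consist of the classes of those $\beta$ prime to $\mathfrak f$ for which $\beta\mathcal O=\mathfrak a^2$ with $[\mathfrak a]\in C$. The map $\beta\mapsto[\mathfrak a]$ sends $V$ onto $C$ with kernel $\mathcal O^*/\mathcal O^{*2}$. So $[K(\sqrt V):K]=|V|=2|C|$. Since $\epsilon(\beta)\beta=\chi(\mathfrak a)^2$ is a square in $F$, we have $K(\sqrt V)\subset F'$. Therefore
$$[T:K]=\frac{h\,[F:K]}{|C|}=h\cdot[F':K(\sqrt V)]\cdot\frac2{[F':F]},\tag{1}$$
which is a multiple of $h$.

**Equality.** If $\beta\mathcal O=\mathfrak a^2$, then $\beta/N\mathfrak a$ has norm 1, so $\beta\in\mathbb Q^*K^{*2}$ by Hilbert 90. Thus $K(\sqrt V)$ is multiquadratic over $\mathbb Q$. If $[T:K]=h$, then (1) shows that $\mathbb Q(\mu_{2m})$ is multiquadratic, so $2m\mid24$. Assume from now on that $m\mid12$.

If $D\le4$, then $h=1$, and $T=K$ exactly when $m=|\mathcal O^*|$. This agrees with (i) and (ii): take $\alpha=1/(1+i)$ for $D=4$ and $\alpha=1/\sqrt{-3}$ for $D=3$.

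Let $D>4$, and put $P=\{p\in\{2,3\}:2p\mid m\}$. Then $F'=K(i,\sqrt p:p\in P)$ and $-1\in V$. By (1) and Kummer theory,
$$[T:K]=h\iff P\subset V\ \text{ and }\ F'\ne F.$$
Put $\eta_2=i$ and $\eta_3=-1$. For $p\in P$, the number $p\eta_p$ is a square in $F$, namely $(1+i)^2$ or $(\sqrt{-3})^2$. So $p\in V$ if and only if
$$p\mid D\quad\text{and}\quad \epsilon(p\alpha_p^2)/\eta_p\in F^{*2}\ \text{ for some $\alpha_p$ with $p\alpha_p^2$ prime to }\mathfrak f.$$

Suppose $P\subset V$ and $F'\neq F$. Then $\mu_m\cap F^{*2}=\mu_m^2$, which is the set of values $\epsilon(\gamma^2)$. We can therefore rescale $\alpha_p$ so that $\epsilon(p\alpha_p^2)=\eta_p$. This gives (i) and (ii).

Conversely, (i) and (ii) give $P\subset V$. If $F'=F$, then $K\subset\mathbb Q(\mu_{2m})$, so either $D=8$ and $4\mid m$, or $D=24$ and $m=12$. With $\alpha_2,\alpha_3$ as in (i) and (ii), the number $-2\alpha_2^2$, respectively $-2\alpha_2^2\cdot3\alpha_3^2$, is then a square in $K$. But $\epsilon$ takes on it the value $\pm i\notin\mu_m^2$, a contradiction.

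**Weil restriction.** Let $[T:K]=h$. If $\epsilon$ takes values in $\mathcal O^*$, then $\psi=\chi\circ N_{H/K}$ takes values in $K$, because norms from $H$ are principal. So $\psi$ is the character of a CM elliptic curve $E/H$ [S1, Theorem 21.4]. The $h$ conjugates of $\chi$ over $K$ share the same $\epsilon$. They are therefore its $h$ class group twists, whose sum is $\mathrm{Ind}_H^K\psi$. Hence $A_\chi$ and $\mathrm{Res}_{H/K}E$ have the same $\ell$-adic representation, and they are isogenous by Faltings' theorem.

Conversely, suppose $A_\chi$ is isogenous to $\mathrm{Res}_{H/K}E$, so that $E$ is a quotient of $A_\chi$ over $H$. Every class in $(\mathcal O/\mathfrak f)^*$ contains a generator $\pi$ of a split prime of arbitrarily large norm. This prime splits completely in $H$. So a conjugate of $\epsilon(\pi)\pi$ is a Frobenius eigenvalue of $E$, and $\epsilon(\pi)\pi$ has degree at most 2 over $\mathbb Q$. Its $m$-th power generates $K$, so $\epsilon(\pi)\in K$. ∎

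**Remark 2.** The arXiv version of [Y1] omits condition (ii) on $\epsilon(3\alpha^2)$ when $m=12$, but it is needed. Take $D=84$. Let $\epsilon$ be the product of a quartic character modulo a prime above 5 and a cubic character modulo the prime above 7. Then $\epsilon(-1)=-1$ and $\epsilon(2\cdot2^2)=\pm i$. However, $\epsilon(3\alpha^2)$ always lies in $i\mu_6$, so $\dim A_\chi>h$.

## 3. Proof of Theorem B

We have $|\chi(\mathfrak a)|^2=N\mathfrak a$ and $\chi(\mathfrak a)\chi(\bar{\mathfrak a})=\epsilon(N\mathfrak a)N\mathfrak a$. So $\chi$ is equivariant exactly when $\epsilon$ is trivial on norms. By Dirichlet's theorem, the norms fill out the kernel of $\kappa$ modulo $D\,N\mathfrak f$. Since $\epsilon(-1)=-1$, equivariance means that $\epsilon(n)=\kappa(n)$ for integers $n$ prime to $D\,N\mathfrak f$.

As $\kappa$ has conductor $D$, this forces $\mathfrak f\cap\mathbb Z\subset D\mathbb Z$. Equivalently, $\mathfrak f$ is divisible by
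$$\mathfrak f_0=\prod_{p\mid D}\mathfrak p_p^{\,2v_p(D)-1},$$
where $\mathfrak p_p$ is the prime above $p$.

For $D=4$, the map $\mathcal O^*\to(\mathcal O/\mathfrak f_0)^*$ is bijective. For $D=3$, the conductor $\mathfrak f_0$ is impossible, since the cube roots of unity are $\equiv1\pmod{\mathfrak f_0}$. The next multiple in order of norm is $3\mathcal O$, and $\mathcal O^*\to(\mathcal O/3)^*$ is bijective. In each case there is exactly one simplest character, with $B^2=32$ and $B^2=27$ respectively.

Let $D>4$ and $U=(\mathcal O/\mathfrak f_0)^*$. The subgroup $(\mathbb Z/D)^*$ has index $N\mathfrak f_0/D=1,2,4$ in $U$, according as $D$ is odd, $4\,\|\,D$ or $8\mid D$. Each extension $\epsilon$ of $\kappa$ to $U$ gives $h$ equivariant characters of conductor $\mathfrak f_0$. We use Theorem A to see which extensions give dimension $h$.

**$D$ odd.** There is one extension. It is quadratic, so it gives dimension $h$, and
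$$\epsilon\big(\tfrac12(n+k\sqrt{-D})\big)=\kappa(2n).\tag{2}$$

For even $D$, put $d=D/4$ and $\delta=\sqrt{-d}$. Let $\epsilon_2$ be the component of $\epsilon$ at $\mathfrak p_2$; the other components are quadratic. Note that $2\sqrt{-D}\in\mathfrak f_0$, and that $\kappa(n+D/2)=-\kappa(n)$ because $\kappa$ is primitive.

**$4\,\|\,D$.** Since $\delta^2\equiv-1\pmod4$, both extensions have $\epsilon_2(\delta)=\pm i$ and order 4. For $\alpha=(1+\delta)/2$, the element $2\alpha^2=\frac{1-d}2+\delta$ is prime to $D$ and congruent to $\pm\delta$ modulo $\mathfrak p_2^3$. So both extensions satisfy (i). Also $\sqrt{-D}-D/2=2\delta(1+\delta)\in\mathfrak f_0$, so $\epsilon(1+\sqrt{-D})=\kappa(1+D/2)=-1$.

**$8\mid D$.** Here $\mathfrak f_0=4\delta\mathcal O$, and $(1+\delta)^2\equiv(1-d)(1+\sqrt{-D})$ is not congruent to an integer. Thus $1+\delta$ generates $U/(\mathbb Z/D)^*$. Since $1+d$ is a norm, $\kappa(1-d)=-\kappa(1+d)=-1$. Hence
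$$\epsilon(1+\delta)^2=-\epsilon(1+\sqrt{-D})=\pm1.$$
The two extensions with $\epsilon(1+\sqrt{-D})=-1$ are quadratic and give dimension $h$. The other two have order 4 and fail (i). Indeed, $2\alpha^2=(-2/d)(\alpha\delta)^2$, and $\epsilon_2$ takes the values $\pm1$ both on rational 2-adic units and on squares.

So there are $h$ simplest characters for odd $D$, and $2h$ for even $D>4$. Galois conjugation permutes them, and each orbit has $h$ elements, so there are one or two orbits as claimed. The quadratic $\epsilon$ found above are those defining the canonical characters. ∎

We record a consequence for even $D>4$. For odd $n$ we have $n+k\sqrt{-D}\equiv n(1+\sqrt{-D})^k\pmod{\mathfrak f_0}$. Hence the two simplest $\epsilon$ both satisfy
$$\epsilon(n+k\sqrt{-D})=(-1)^k\kappa(n).\tag{3}$$
The classes in $U$ of this form make up the kernel of $U\to(\mathcal O/2)^*$, which has index 2. The two characters agree on this subgroup, so they are opposite outside it.

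## 4. Proof of Theorem C

For $D=3,4$, the spaces $S_2(\Gamma_0(27))$ and $S_2(\Gamma_0(32))$ are spanned by $\eta(3z)^2\eta(9z)^2$ and $\eta(4z)^2\eta(8z)^2$. These products are positive on the imaginary axis. So $\Lambda(1,\chi)>0$, and hence $W(\chi)=1$.

From now on let $D>4$, and fix the following constants.

| | $B$ | $a$ | $b$ | $\rho=\sqrt{D/(4ab)}$ |
|---|---|---|---|---|
| $D$ odd, so $D\ge7$ | $D$ | $2$ | $1/2$ | $\sqrt{D/4}$ |
| $D\equiv4\pmod 8$, so $D\ge20$ | $\sqrt2\,D$ | $\sqrt2$ | $\sqrt2$ | $\sqrt{D/8}$ |
| $D\equiv0\pmod 8$ | $2D$ | $1$ | $1$ | $\sqrt{D/4}$ |

In every case $\rho>1$. This is all we need to know about the size of $D$.

### Step 1. The average L-function

Define
$$\vartheta(y)=\sum_{n\ge1}\kappa(n)\,n\,e^{-\pi n^2y/D},\qquad
\theta_4(y)=\sum_{k\in\mathbb Z}(-1)^ke^{-\pi k^2y},\qquad
\theta_2(y)=\sum_{k\in 1+2\mathbb Z}e^{-\pi k^2y/4}.$$
Poisson summation gives the classical identities
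$$\vartheta(1/y)=y^{3/2}\vartheta(y),\qquad\theta_4(1/y)=y^{1/2}\theta_2(y).\tag{4}$$
Put
$$\varphi(y)=\vartheta(ay)\,\theta_4(by),\qquad\Phi(s)=\int_0^\infty\varphi(y)\,y^{s-1}dy.$$
The function $\varphi$ decays rapidly at $0$ and $\infty$, so $\Phi$ is entire.

**Lemma 3.** *The average of $\Lambda(s,\chi)$ over all simplest characters is*
$$\begin{cases}\Phi(s)&\text{if $D$ is even},\\ \Phi(s)+\kappa(2)\Phi(2-s)&\text{if $D$ is odd}.\end{cases}\tag{5}$$

*Proof.* Averaging over class group twists removes the nonprincipal ideals. Each nonzero principal ideal has two generators. So the average of $f_\chi(iy/B)$ is
$$\Theta(y)=\frac12\sum_{\alpha\in\mathcal O}\tilde\epsilon(\alpha)\,\alpha\,e^{-2\pi|\alpha|^2y/B},$$
where $\tilde\epsilon$ is the average of the simplest $\epsilon$, extended by zero.

For even $D$, the function $\tilde\epsilon$ is given by (3) on $\mathbb Z[\sqrt{-D}]$ and vanishes elsewhere. The imaginary parts cancel under $k\mapsto-k$, and the sum factors as $\Theta=\varphi$.

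For odd $D$, formula (2) gives in the same way
$$\Theta(y)=\frac12\sum_{n\ge1}\ \sum_{k\equiv n\ (2)}\kappa(2n)\,n\,e^{-\pi(n^2/D+k^2)y/2}.$$
Insert the identity $\mathbf 1_{k\equiv n\,(2)}=(-1)^k\mathbf 1_{n\text{ even}}+\mathbf 1_{k\text{ odd}}$ and use (4):
$$\Theta(y)=\vartheta(2y)\theta_4(y/2)+\tfrac12\kappa(2)\vartheta(y/2)\theta_2(2y)=\varphi(y)+\kappa(2)y^{-2}\varphi(1/y).$$
Taking Mellin transforms gives (5). ∎

### Step 2. An exact series

Apply (4) to the factor $\theta_4$ only:
$$\varphi(y)=\frac2{\sqrt{by}}\sum_{\substack{n,k\ge1\\k\text{ odd}}}\kappa(n)\,n\,\exp\Big(-\frac{\pi an^2y}D-\frac{\pi k^2}{4by}\Big).$$
There is no term with $k=0$. Put $c=\pi\sqrt{a/(bD)}$. The substitution $y=\rho ku/n$ turns the exponent into $-cnk(u+u^{-1})/2$.

For $x>0$ and $\operatorname{Re}s>0$, two standard integrals for the Bessel function $2K_{s-1/2}(x)$ [W, §§6.22, 7.3] give
$$\int_0^\infty e^{-x(u+u^{-1})/2}u^{s-3/2}du=\sqrt{\frac{2\pi}x}\,R_s(x),$$
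where
$$R_s(x)=\frac{e^{-x}}{\Gamma(s)}\int_0^\infty e^{-t}t^{s-1}\Big(1+\frac t{2x}\Big)^{s-1}dt.\tag{6}$$
Integrating term by term and using $\pi/(2bc)=\rho$, we obtain
$$\boxed{\ \Phi(s)=4\rho\sum_{\substack{n,k\ge1\\k\text{ odd}}}\kappa(n)\Big(\frac{\rho k}n\Big)^{s-1}R_s(cnk).\ }\tag{7}$$
We have $R_s(x)=O(e^{-x})$ for $x\ge c$, uniformly for $s$ near 1. This justifies both the termwise integration and termwise differentiation at $s=1$.

By (6), $R_1(x)=e^{-x}$. Differentiating (6), integrating by parts, and putting $t=x(v-1)$ gives
$$g(x):=\partial_sR_s(x)\big|_{s=1}=e^{-x}\int_0^\infty e^{-t}\log\Big(1+\frac t{2x}\Big)dt=\int_1^\infty\frac{e^{-xv}}{v+1}\,dv>0.$$

### Step 3. Positivity

**Proposition 4.** *We have $\Phi(1)>0$. If $\kappa(2)\ne1$, then also $\Phi'(1)>0$.*

*Proof.* Put
$$r(N)=\sum_{nk=N}\kappa(n),\qquad \lambda(N)=\sum_{nk=N}\kappa(n)\log\frac kn.$$
The number $r(N)$ counts ideals of norm $N$, so $r(N)\ge0$ and $r(1)=1$. Writing $L=L(s,\kappa)$, the Dirichlet series of $\lambda$ is $\zeta L'-\zeta'L=\zeta L\cdot(L'/L-\zeta'/\zeta)$. Therefore
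$$\lambda(N)=\sum_{p^j\mid N,\ j\ge1}\big(1-\kappa(p)^j\big)(\log p)\,r(N/p^j)\ge0.$$

In (7), write $n=2^jn'$ with $n'$ odd, and collect the terms with $n'k=N$. This gives
$$\Phi(1)=4\rho\sum_{N\text{ odd}}r(N)\,I(cN),$$
$$\Phi'(1)=4\rho\sum_{N\text{ odd}}\Big[\big(\lambda(N)+r(N)\log\rho\big)I(cN)+r(N)\,G(cN)\Big],\tag{8}$$
where, with $e_j=\exp(-2^jx)$,
$$I(x)=\sum_{j\ge0}\kappa(2^j)\,e_j,\qquad G(x)=\sum_{j\ge0}\kappa(2^j)\big(g(2^jx)-j\,e_j\log2\big).$$
Since the $e_j$ decrease strictly to zero, $I(x)>0$ for each value of $\kappa(2)$. Thus $\Phi(1)>0$.

As $\log\rho>0$, it remains to show that $G(x)>0$ when $\kappa(2)\neq1$. If $\kappa(2)=0$, then $G=g>0$.

Let $\kappa(2)=-1$. Since $g(2x)=\int_2^\infty e^{-xv}\,dv/(v+2)$, we have
$$g(x)-g(2x)\ge\int_1^2\frac{e^{-xv}}{v+1}\,dv\ge e^{-2x}\log\tfrac32.$$
Pairing consecutive terms gives
$$\sum_{j\ge0}(-1)^jg(2^jx)\ge\log\tfrac32\sum_{j\text{ odd}}e_j.$$
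For $j\ge1$ we have $e_j^3=e_{j-1}^2e_{j+1}$, so $e_j\le\frac23e_{j-1}+\frac13e_{j+1}$ by the AM–GM inequality. Multiplying by $j$ and summing over even $j\ge2$ gives
$$\sum_{j\text{ even}}j\,e_j\le\sum_{j\text{ odd}}\big(j+\tfrac13\big)e_j,\qquad\text{that is,}\qquad\sum_{j\ge0}(-1)^jj\,e_j\le\frac13\sum_{j\text{ odd}}e_j.$$
Hence
$$G(x)\ge\big(\log\tfrac32-\tfrac13\log2\big)\sum_{j\text{ odd}}e_j>0,$$
because $(3/2)^3>2$. ∎

### Step 4. Conclusion

By the functional equation, $\Lambda(1+t,\chi)$ is even or odd in $t$ according as $W(\chi)=1$ or $-1$. So it suffices to show that the order of vanishing is always at most 1. The same symmetry shows that $\Lambda'(1,\chi)\ne0$ forces the order to be exactly 1.

Suppose $D$ is odd. If $\kappa(2)=1$, the average of $\Lambda(1,\chi)$ is $2\Phi(1)>0$. If $\kappa(2)=-1$, the average of $\Lambda'(1,\chi)$ is $2\Phi'(1)>0$. In either case some simplest character has order at most 1. There is only one orbit, so Galois invariance gives the result for all of them.

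Suppose $D$ is even. The averages of $\Lambda(1,\chi)$ and $\Lambda'(1,\chi)$ are $\Phi(1)$ and $\Phi'(1)$, and both are positive. So some simplest character has order 0 and another has order 1. By Galois invariance, the order is 0 on the whole orbit of the first and 1 on the whole orbit of the second. These orbits are distinct, and by Theorem B there are no others. ∎

**Remark 5.** The proof recovers the root numbers for $D>4$. We have $W(\chi)=\kappa(2)$ for odd $D$, and the two orbits have opposite signs for even $D$.

As a check on the constants, not used in the proof, take $D=8$ or $11$. The character of sign $-1$ has $L'(1,\chi)=4\pi\Phi'(1)/B$. The first few terms of (8) give $1.209\ldots$ and $0.862\ldots$, in agreement with the values in [MY, §2].
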